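\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Schr\"odinger operators with dual difference equations]
{Classification of the Schr\"odinger operators with bispectral dual difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, in any number of variables, all Schr\"odinger operators whose potential is a power series in exponentials and whose Harish-Chandra series satisfies a full system of difference equations in the spectral variable. They arise from the Heckman-Opdam operators and their Toda confluences by adding inverse-square poles with trivial monodromy. The Harish-Chandra series is then a finite combination of contiguous (confluent) hypergeometric series, divided by an exponential polynomial. The only irreducible examples without poles are the open Toda chains of the simple Lie algebras and the chain with a Morse boundary potential.
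\end{abstract}

\maketitle

\section{Introduction}
Consider a Schr\"odinger operator whose potential is a power series in decaying exponentials:
\begin{equation}\label{L}
L=\sum_{1\leq j\leq n}\frac{\partial^2}{\partial x_j^2}-V(x),\qquad V(x)=\sum_{\nu>0}v_\nu e^{-\ip{\nu}{x}} .
\end{equation}
The equation $L\phi=\ip{\xi}{\xi}\phi$ has a unique series solution with leading term $e^{\ip{\xi}{x}}$, the Harish-Chandra series. For special potentials this series also solves $n$ independent difference equations in $\xi$, with eigenvalues depending on $x$. The operator is then called bispectral. Van Diejen and Emsiz \cite{DE2} proved this property for the Toda chain with a Morse boundary term,
\begin{equation}\label{morse}
V=e^{-x_1+x_2}+\cdots+e^{-x_{n-1}+x_n}+ae^{-x_n}+be^{-2x_n},
\end{equation}
and another derivation was given in \cite{BDK}. Further examples are the open Toda chains and the hyperbolic Calogero-Sutherland systems of root systems \cite{Ba,C2,DE1}, certain hybrids of the two \cite{DE3}, and several deformed Calogero-Sutherland systems \cite{C2,FV,MRV}.

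The bispectral problem \cite{G} asks for \emph{all} such potentials. Duistermaat and Gr\"unbaum \cite{DG} solved it for one variable and a dual \emph{differential} equation. For dual difference equations in one variable, examples can be generated by Darboux transformations \cite{R}, and there are structural results for commutative rings of rank one \cite{HI} and for polynomial eigenfunctions \cite{GGM}. In several variables the works cited above start from a given potential and construct its dual equations. We know of no converse.

The purpose of this paper is to solve the problem for the operators \eqref{L} in every dimension. We assume neither integrability, nor symmetry, nor pairwise form of the interaction, nor even convergence of the series. Theorem \ref{main:thm} gives necessary and sufficient conditions on $V$. Theorem \ref{darboux:thm} shows that every bispectral Harish-Chandra series is a Darboux-type transform of a Heckman-Opdam series or of one of its confluent limits. Thus the mechanism by which \eqref{morse} was treated in \cite{DE2} accounts, together with these transforms, for all solutions.

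Several ideas in the proofs are borrowed. Expanding at large spectral parameter to prove rationality goes back to \cite{DG}, and the algebra of operators that admit a dual is that of \cite{BHY}. The locus equations and the associated invariant spaces of germs come from \cite{C1,CFV}. The dichotomy between mirrors and poles with trivial monodromy appears for rational potentials in \cite{T,BC}, and the shift operators of \cite{BC} are the model for Theorem \ref{darboux:thm}. The resonance argument in Section \ref{angle:sec} adapts one of Kozlov and Treshchev \cite{KT}. The confluences are those of \cite{OS,DE1,DE2,DE3}.

The paper is laid out as follows. Section \ref{HC:sec} sets up the problem and Section \ref{class:sec} states the classification. In Section \ref{HO:sec} we extract the underlying root system and state the Darboux formula. The longer proofs are deferred to Sections \ref{nec:sec}--\ref{darboux:sec}.

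\begin{remark}
The poles with trivial monodromy are characterized by a finite system of algebraic equations, whose solutions we do not enumerate. In the absence of such poles the classification is an explicit list (Remark \ref{list:rem}). We also do not give closed formulas for the coefficients of the dual equations.
\end{remark}

\section{Harish-Chandra series: dual difference equations}\label{HC:sec}
Let $\ip{\cdot}{\cdot}$ be the standard bilinear form on $\C^n$ and $\Delta$ the Laplacian. We write $e^\lambda$ for $e^{\ip{\lambda}{x}}$ and put $\alpha^\vee=2\alpha/\ip{\alpha}{\alpha}$. Fix any basis of $\R^n$, and let $Q$ and $Q_+$ be the lattice and the monoid that it generates. In \eqref{L}, $\nu>0$ means $\nu\in Q_+\setminus\{0\}$, and the $v_\nu$ are arbitrary complex numbers.

Let $\cS$ be the integral domain of formal sums $\sum_{\lambda\in\R^n}c_\lambda e^\lambda$ supported in a finite union of sets $\lambda-Q_+$, and let $\cE\subset\cS$ be the ring of finite sums. Put $\F=\C(\xi_1,\dots,\xi_n)$, and let $\cS_\F$ be the analogue of $\cS$ with coefficients in $\F$. The Harish-Chandra series is
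\begin{equation}\label{HC}
\phi_\xi=\sum_{\nu\in Q_+}a_\nu(\xi)e^{\xi-\nu},\qquad a_0=1,\quad \ip{\nu}{\nu-2\xi}\,a_\nu=\sum_{\mu>0}v_\mu a_{\nu-\mu}.
\end{equation}
By triangularity, each $f\in e^\xi\cS_\F$ has a unique expansion $f=\sum_\nu c_\nu(\xi)\phi_{\xi+\nu}$. Each $c_\nu$ is a polynomial in finitely many coefficients of $f$ and shifted coefficients $a_\mu(\xi+\kappa)$. We call $f$ \emph{finite} if almost all $c_\nu$ vanish. The eigenvalues $\ip{\xi+\nu}{\xi+\nu}\in\F$ are distinct, so $f$ is finite if and only if it is annihilated by a nonzero element of $\F[L]$.

Let $\cA=\cA(V)$ be the set of $\Theta\in\cS$ for which $\Theta\phi_\xi$ is finite. These are the eigenvalues of the \emph{dual difference equations}
\begin{equation}\label{dual}
\sum_{\nu\in\Sigma}b_\nu(\xi)\phi_{\xi+\nu}(x)=\Theta(x)\phi_\xi(x)\qquad(\Sigma\subset\R^n\text{ finite}).
\end{equation}
We say that $L$ is \emph{bispectral} if there are $\Theta_1,\dots,\Theta_n\in\cA$ with nonzero Jacobian $J=\det(\partial_{x_j}\Theta_i)$. The property is unaffected by a complex translation of $x$ or by a change in the normalization of $\phi_\xi$.

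The differential operators over $\cS$ that map $\phi_\xi$ to a finite element form an algebra $\mathcal F$, because they commute with shifts of $\xi$. It contains $L$, and $\mathcal F\cap\cS=\cA$. Hence $\cA$ is an algebra, and
\begin{equation}\label{Gamma}
\ip{\nabla\Theta}{\nabla\tilde\Theta}=\tfrac12[[L,\Theta],\tilde\Theta]\in\cA\qquad(\Theta,\tilde\Theta\in\cA).
\end{equation}

\section{Bispectral duality: classification}\label{class:sec}
We write a complex hyperplane $H$ with real unit normal $e_H$ as $d_H=0$, where $d_H=\ip{e_H}{x}-c_H$. Put
\[
q(z)=\sum_{l\in\Z}(z-2\pi il)^{-2}=\frac{1}{4\sinh^2(z/2)}=\sum_{l\geq1}le^{-lz},
\]
the last expansion being valid for $\operatorname{Re}z>0$, and abbreviate $q(\ip{\alpha}{x})$ to $q(\alpha)$. The potentials that occur are the expansions of functions
\begin{equation}\label{form}
V=T+\sum_{H\in\mathcal H}\frac{g_H}{d_H^2},\qquad T=\sum_{\beta\in S}\bigl(a_\beta e^{-\beta}+a'_\beta e^{-\beta/2}\bigr).
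\end{equation}
Here $S\subset Q_+\setminus\{0\}$ is finite and $a_\beta\neq0$. The set $\mathcal H$ is a finite union of families $\ip{\gamma}{x}\in c+2\pi i\Z$ with $\gamma>0$, and $g_H\neq0$ is constant on each family. A family thus contributes a multiple of $q(\ip{\gamma}{x}-c)$. We call $H$ \emph{integral} if $g_H=m_H(m_H+1)$ for a positive integer $m_H$.

\begin{theorem}[Classification]\label{main:thm}
The operator $L$ \eqref{L} is bispectral if and only if $V$ has the form \eqref{form} and the following conditions hold.
\begin{itemize}
\item[(i)] For distinct $\beta,\gamma\in S$ one has $\ip{\beta}{\gamma}\leq0$, and $V$ is invariant under the translations by $2\pi i\beta^\vee$, $\beta\in S$.
\item[(ii)] If $H\in\mathcal H$ is not integral, then $V$ is invariant under the orthogonal reflection in $H$.
\item[(iii)] If $H\in\mathcal H$ is integral, then the normal derivatives of $V-g_Hd_H^{-2}$ of orders $1,3,\dots,2m_H-1$ vanish on $H$.
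\end{itemize}
\end{theorem}

Necessity is proved in Section \ref{nec:sec}. Sufficiency is part of Theorem \ref{darboux:thm}.

The polar hyperplanes and their couplings are determined by $V$. So an isometry that preserves $V$ also preserves $T$ and permutes the pairs $(H,g_H)$. In particular, (i) implies $\ip{\gamma}{\beta^\vee}\in\Z$ for $\beta,\gamma\in S$. Pairwise non-acute vectors in an open half-space are linearly independent, so $S$ is the base of a reduced root system $R_S$.

\begin{corollary}[Potentials without Poles]
An entire potential \eqref{L} is bispectral if and only if it is an orthogonal sum of free potentials, open Toda potentials $\sum_\beta a_\beta e^{-\beta}$ summed over the base of an irreducible reduced root system, and translated and rescaled copies of \eqref{morse}.
\end{corollary}

\begin{proof}
Take $\mathcal H=\emptyset$. By (i), $a'_\beta\neq0$ is allowed exactly when $\ip{\beta}{\gamma^\vee}$ is even for all $\gamma\in S$. This means that $\beta$ is the long simple root of a component of type $C_r$, $r\geq1$.
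\end{proof}

\section{Hypergeometric confluence: Darboux formula}\label{HO:sec}
In this section $V$ satisfies the conditions of Theorem \ref{main:thm}. We write $V=V_0+V_1$, where $V_1$ collects the integral poles.

Let $R$ be a reduced root system in $\R^n$, not necessarily of full rank, with Weyl group $W$ and weight lattice $P_R\subset\R R$. Its \emph{Heckman-Opdam potentials} are
\begin{equation}\label{VHO}
V^{\mathrm{HO}}=\sum_{\alpha\in R^+}\bigl(g_\alpha q(\alpha)+g'_\alpha q(\alpha/2)\bigr),
\end{equation}
where $g,g'$ are $W$-invariant and $g'_\alpha=0$ unless $\alpha/2\in P_R$. The terms with $g'$ account for type $BC$.

\begin{proposition}[Root System]\label{root:prp}
After a translation of $x$, there are a reduced root system $R\supset S$ and a dominant vector $\rho$ with the following properties. Put $R_0=R\cap\rho^\perp$ and let $W_0$ be its Weyl group.
\begin{itemize}
\item[(a)] The nonintegral hyperplanes are $\ip{\alpha}{x}\in2\pi i\Z$, $\alpha\in R_0$. The potential $V$ is invariant under $W_0$ and under the translations by $2\pi iR^\vee$.
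\item[(b)] The set $S$ is $W_0$-stable, and the dominant chamber is cut out by $S\cup R_0^+$.
\item[(c)] The potential
\begin{equation}\label{V0}
V_0=\sum_{\alpha\in R_0^+}\bigl(g_\alpha q(\alpha)+g'_\alpha q(\alpha/2)\bigr)+\sum_{\beta\in S}\bigl(e^{-\beta}+a'_\beta e^{-\beta/2}\bigr)
\end{equation}
is the coefficientwise limit of $V^{\mathrm{HO}}(x+c\rho)$ as $c\to+\infty$, for suitable couplings depending on $c$.
\end{itemize}
\end{proposition}

\begin{proof}
By (ii), the nonintegral hyperplanes are the mirrors of a reflection group preserving $V$. Their real parts form a finite arrangement that is stable under its own reflections, so they have a common point. Their imaginary parts form a locally finite reflection arrangement in which every mirror has parallel translates. This is the arrangement of an affine Weyl group \cite[Ch.~VI, \S2.5]{Bo}. After a translation, the nonintegral hyperplanes are therefore $\ip{\alpha}{x}\in2\pi i\Z$, with $\alpha$ in a reduced root system $R_0$. Periodicity of $V$ gives $R_0\subset Q$, and we put $R_0^+=R_0\cap Q_+$. The coupling on $\ip{\alpha}{x}=2\pi il$ depends only on $\alpha$ and the parity of $l$. This gives the first sum in \eqref{V0}.

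The potential is invariant under $W_0$ and under translation by $2\pi i\delta^\vee$ for $\delta\in R_0\cup S$. Hence $W_0$ permutes $S$, and $\ip{\alpha}{\delta^\vee}\in\Z$ for $\alpha,\delta\in R_0\cup S$. This integer is even if $g'_\alpha\neq0$ or $a'_\alpha\neq0$. Since $S$ is linearly independent and $a_\beta$ is $W_0$-invariant, a further translation by a $W_0$-fixed vector makes all $a_\beta=1$.

Let $\rho\in\R S$ satisfy $\ip{\beta}{\rho}=1$ for $\beta\in S$, and let $W_S$ be the Weyl group of $R_S$. The group $W_0$ fixes $\rho$ and normalizes $W_S$, while $\rho$ is regular for $W_S$. So the two groups generate $W=W_S\rtimes W_0$, and the stabilizer of $\rho$ is $W_0$. Put $R=W(R_0\cup S)=R_S\cup W_SR_0$, which is a root system by the integrality above.

For $w\in W_S$ and $\alpha\in R_0$, the reflection $s_{w\alpha}$ projects to $s_\alpha$ in $W/W_S=W_0$. It follows that $R$ is reduced, that $R_S$ and $W_SR_0$ are disjoint, and that $w\alpha\in R_0$ implies $w\alpha=\pm\alpha$. It also follows that $R\cap\rho^\perp=R_0$. The open cone cut out by $S\cup R_0^+$ is bounded by mirrors and disjoint from its $W$-translates, so it is a chamber. This proves (a) and (b).

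By the preceding paragraph, $g$ and $g'$ extend $W$-invariantly from $R_0$ to $W_SR_0$. Similarly $a'$ extends to $R_S$. Indeed, distinct $W_S$-conjugate elements of $S$ are joined by a chain of simple bonds, which forces $a'=0$ on both. For $\alpha\in R_S$ put $g_\alpha=e^c$ and $g'_\alpha=e^{c/2}a'_\alpha$. Now expand each $q$ in $V^{\mathrm{HO}}(x+c\rho)$. The terms of $R_0^+$ do not depend on $c$, and the other terms of $W_SR_0$ tend to zero. From $R_S$, only the first term of each root with $\ip{\alpha}{\rho}=1$ survives, and these roots form $S$. This proves (c).
\end{proof}

\begin{remark}\label{list:rem}
The subset $R_S\subset R$ is $W$-stable. On an irreducible component of $R$ it is empty, or everything, or the set of roots of one length. So a bispectral potential without integral poles is a translate of an orthogonal sum of the following:
\begin{itemize}
\item free potentials and Heckman-Opdam potentials;
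\item open Toda potentials, including \eqref{morse};
\item the Sutherland potential in a Morse field and the Toda chain with a P\"oschl-Teller boundary, both treated in \cite{DE3};
\item two hybrids \eqref{V0} of type $F_4$ and two of type $G_2$.
\end{itemize}
\end{remark}

By (a), the exponents of $V$ project into $P_R$. Since $P_R\subset\mathbb QQ$, their projections to $R^\perp$ lie in some lattice $P_0$ of full rank in $R^\perp$. Thus they all lie in $P=P_R\oplus P_0$. Put
\[
C=\{\lambda\mid\ip{\lambda}{\beta}\geq0\ \text{for}\ \beta\in S\},\qquad \cA_0=\C[P\cap C]^{W_0}.
\]
The ring $\cA_0\subset\cE$ is a finitely generated normal domain of dimension $n$. By (b), it has the basis $\Theta_\lambda=\sum_{\mu\in W_0\lambda}e^\mu$, with $\lambda\in P$ dominant. Let $\phi^0_\xi$ be the Harish-Chandra series of $L_0=\Delta-V_0$.

\begin{proposition}[Pieri Formula]\label{pieri:prp}
For dominant $\lambda\in P$ one has
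\[
\Theta_\lambda\phi^0_\xi=\sum_{\nu\in\Sigma_\lambda}b_{\lambda,\nu}(\xi)\phi^0_{\xi+\nu},\qquad W\lambda\subset\Sigma_\lambda\subset P\cap\operatorname{conv}(W\lambda),
\]
with all $b_{\lambda,\nu}\in\F$ nonzero.
\end{proposition}

\begin{theorem}[Darboux Formula]\label{darboux:thm}
There is a nonzero $\theta\in\cA_0$ such that
\[
\phi_\xi(x)=\frac{1}{\theta(x)}\sum_{\nu}c_\nu(\xi)\,\phi^0_{\xi+\nu}(x),
\]
where the sum runs over a finite subset of $P$ and $c_\nu\in\F$. Moreover $\theta^2\cA_0\subset\cA(V)$. In particular, $L$ is bispectral.
\end{theorem}

These two results are proved in Sections \ref{pieri:sec} and \ref{darboux:sec}.

\section{Proof of Theorem \ref{main:thm}: necessity}\label{nec:sec}
Throughout this section $L$ is bispectral, and $\Theta_1,\dots,\Theta_n$ and $J$ are as in Section \ref{HC:sec}.

\subsection{Expansion for large $\xi$}
Expanding each $a_\nu$ into homogeneous components in $\xi$ gives $\phi_\xi=e^\xi\sum_{r\geq0}U_r$, where $U_r$ has degree $-r$ and
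\begin{equation}\label{transport}
U_0=1,\qquad 2\ip{\xi}{\nabla U_{r+1}}=-LU_r,\qquad U_1=-\sum_{\nu>0}\frac{v_\nu e^{-\nu}}{2\ip{\nu}{\xi}} .
\end{equation}

\begin{lemma}\label{rat:lem}
One has $\cA\subset\cE$. There is a finite set $Z$ of hyperplanes through $0$ such that $U_r\in\C[\xi]_Z\otimes\cE[J^{-1}]$ for all $r$, where $\C[\xi]_Z$ is the ring of rational functions with poles only on $Z$. Finally, $V=\sum_\gamma u_\gamma$ is a finite sum over primitive $\gamma>0$, and each $u_\gamma$ is the derivative, in the direction $\gamma$, of a rational function of $e^{-\gamma}$.
\end{lemma}

\begin{proof}
For $\nu>0$, the coefficient $a_\nu$ has negative degree in $\xi$. So the coefficient $b_\nu$ of $\phi_{\xi+\nu}$ in $\Theta\phi_\xi$ equals the coefficient of $e^\nu$ in $\Theta$, up to terms of negative degree. Hence \eqref{dual} implies $\Theta\in\cE$.

Write $\sum_{\nu\in\Sigma} b_\nu e^\nu=\sum_{s\geq0}B_s$, with $B_s$ of degree $-s$ and $B_0=\Theta$. The poles of the $b_\nu$ lie on finitely many affine hyperplanes. Let $Z$ consist of their parallels through $0$, for $\Theta=\Theta_1,\dots,\Theta_n$. Then $B_s\in\C[\xi]_Z\otimes\cE$ for these $\Theta$. By Taylor's formula, \eqref{dual} becomes
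\[
\Theta\sum_rU_r=\sum_{s,r,I}\frac1{I!}\,\partial_x^IB_s\;\partial_\xi^IU_r ,
\]
with $I$ a multi-index. In degree $-1$ this gives $B_1=0$. In degree $-r-1$, with $r\geq1$, it expresses $\ip{\nabla\Theta}{\nabla_\xi U_r}$ as a polynomial in derivatives of the $B_s$ and of $U_0,\dots,U_{r-1}$. Taking $\Theta=\Theta_1,\dots,\Theta_n$, we solve for $\nabla_\xi U_r$ by dividing by $J$. Since $-rU_r=\ip{\xi}{\nabla_\xi U_r}$, the second claim follows by induction.

In particular $J^NU_1\in\C[\xi]_Z\otimes\cE$ for some $N$. Take the residue on $\ip{\gamma}{\xi}=0$. The series $\tilde u_\gamma=\sum_lv_{l\gamma}e^{-l\gamma}/l$ vanishes unless $\gamma^\perp\in Z$, and $J^N\tilde u_\gamma\in\cE$. Keeping only the exponents in one coset of $\Z\gamma$ that meets the support of $J^N$, we see that $\tilde u_\gamma$ is rational in $e^{-\gamma}$.
\end{proof}

From now on we regard $V$ and the $U_r$ as meromorphic functions of $x\in\C^n$.

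\subsection{Restriction and symmetries}
For a subspace $\Pi\subset\R^n$, let $V_\Pi=\sum_{\nu\in\Pi}v_\nu e^{-\nu}$, again viewed as a potential on $\R^n$.

\begin{lemma}\label{res:lem}
One has $\cA(V)\subset\cA(V_\Pi)$.
\end{lemma}

\begin{proof}
Choose $\omega\in\Pi^\perp$ that is not orthogonal to any element of $Q\setminus\Pi$. By induction in \eqref{HC}, $a_\nu(\xi+t\omega)$ converges as $t\to\infty$. The limit is $0$ for $\nu\notin\Pi$, and it is the Harish-Chandra coefficient of $V_\Pi$ for $\nu\in\Pi$. The expansion coefficients of $\Theta\phi_\xi$ therefore converge to those for $V_\Pi$, and they vanish outside $\Sigma$.
\end{proof}

\begin{lemma}\label{sym:lem}
If an affine map of $\C^n$ with real orthogonal linear part fixes every element of $\cA$, then it fixes $V$.
\end{lemma}

\begin{proof}
Put $D_i=[L,\Theta_i]=2\ip{\nabla\Theta_i}{\nabla}+\Delta\Theta_i\in\mathcal F$. By \eqref{Gamma}, the Gram matrix of the $\nabla\Theta_i$ has entries in $\cA$. Let $(G_{ij})$ be its adjugate and $\delta=J^2$ its determinant. The operator $E=\delta L-\frac14\sum G_{ij}D_iD_j\in\mathcal F$ has order at most one. Hence $E_i=[E,\Theta_i]\in\cA$, and $\delta E-\frac12\sum G_{ij}E_iD_j$ has order zero, so it lies in $\cA$. It equals $-\delta^2V$ plus a function built from $\Delta$ and the $\Theta_i$ alone. So $\delta^2V$ is invariant, and so is $V$.
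\end{proof}

\subsection{Rank one}
Fix $\gamma$ with $u_\gamma\neq0$, and write $u_\gamma=u(z)$ with $z=\ip{\gamma}{x}/|\gamma|$. Let $\mathfrak a$ be the algebra $\cA$ of the one-variable operator $\ell=\partial_z^2-u$. Each $\Theta\in\cA(V)$ decomposes as
\begin{equation}\label{slice}
\Theta=\sum_{\kappa\perp\gamma}e^\kappa\Theta_\kappa(z),\qquad \Theta_\kappa\in\mathfrak a,
\end{equation}
by Lemma \ref{res:lem} with $\Pi=\R\gamma$. Since $J\neq0$, we have $\mathfrak a\neq\C$. By Lemma \ref{rat:lem}, $u$ has no residues.

\begin{lemma}\label{one:lem}
\emph{(a)} All poles of $u$ are double.

\emph{(b)} If $u=m(m+1)(z-c)^{-2}+O(1)$ with $m\notin\Z$, then every element of $\mathfrak a$ is even about $c$.

\emph{(c)} If $u\sim ae^{-bz}$ as $z\to-\infty$, with $a\neq0$ and $b>0$, then $\mathfrak a\subset\C[e^{bz/2}]$.
\end{lemma}

\begin{proof}
Let $\Theta\in\mathfrak a$, and enlarge its set of shifts so that $\Sigma=-\Sigma$. Then
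\[
\prod_{j\in\Sigma}\bigl(\mu-(k+j)^2\bigr)=\sum_{r,t}f_{rt}\,\mu^rk^{2t}
\]
for certain constants $f_{rt}$. The operator $\sum f_{rt}\ell^r\Theta\ell^t$ annihilates the Harish-Chandra series for generic $k$, so
\begin{equation}\label{ad}
\sum_{r,t}f_{rt}\,\ell^r\,\Theta\,\ell^t=0 .
\end{equation}

We use this identity in three local situations. In each we choose a local parameter $s$, a field $\mathbb K$ of formal series in $s$, a solution $y\in\mathbb K$ of $y'+y^2=u$, and a number $\tau$. Primes denote $z$-derivatives.
\begin{itemize}
\item[(A)] At a pole $c$ of order $p>2$: $s=z-c$, $\mathbb K=\C((s^{1/2}))$, $y\sim\sqrt u$, and $\tau=1+p/2$.
\item[(B)] In case (b), with $\operatorname{Re}m\geq-\frac12$: $s=z-c$, $\mathbb K=\C((s))$, $y\sim(m+1)/s$, and $\tau=2$.
\item[(C)] In case (c): $s=e^z$, $\mathbb K$ consists of the series with real exponents tending to $+\infty$, $y\sim\sqrt u$, and $\tau=b/2$.
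\end{itemize}
The substitution $\partial_z\mapsto\partial_z+y$ turns $\ell$ into $D=\partial_z^2+2y\partial_z$, so \eqref{ad} holds with $D$ in place of $\ell$. We have $Ds^j=\chi(j)s^{j-\tau}+\cdots$, where $\chi(j)$ is a nonzero multiple of $j$ in (A) and (C), and $\chi(j)=j(j+2m+1)$ in (B). So we can solve $Df_i=f_{i-1}$ with $f_0=1$ and $\operatorname{ord}f_i=i\tau$. Then $f(\lambda)=\sum_i\lambda^if_i$ satisfies $Df=\lambda f$.

For all but finitely many $\lambda$, every nonzero solution in $\mathbb K$ has order $0$, and hence is a multiple of $f(\lambda)$. Indeed, the only other possible order is $-2m-1$ in (B). This requires $2m+1=2l$ with $l$ a positive integer, because $m\notin\Z$. The recursion starting at $s^{-2l}$ then meets an obstruction at $s^0$, which is a polynomial in $\lambda$ of exact degree $l$.

For generic $k$, \eqref{ad} now gives
\[
\Theta f(k^2)=\sum_{j\in\Sigma}c_jf\bigl((k+j)^2\bigr)=\sum_{i\geq0}\Bigl(\sum_jc_j(k+j)^{2i}\Bigr)f_i .
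\]
Thus every nonzero element of $\mathfrak a$ has order in $\tau\Z_{\geq0}$.

Let $K$ be the fraction field of $\mathfrak a$. Its orders form a group $d\Z$, where $d$ is a positive multiple of $\tau$. Choose $w\in K$ of order $d$. Successive subtraction shows that $K\subset\C((w))$. Also $w'^2\in K$, by \eqref{Gamma}.

In (A) and (B), $w'^2$ has order $2d-2$, so $2\in d\Z$. As $d\geq\tau\geq2$, this excludes (A) and proves (a). In (B) it gives $d=2$. Then $s=\int dw/w'\in\sqrt w\,\C[[w]]$, so $w\in\C[[s^2]]$, which proves (b). In (C) we have $w'\in d\,w(1+w\C[[w]])$. So $s^d$ is $w$ times a unit of $\C[[w]]$, and $w\in\C[[s^d]]$. This proves (c).
\end{proof}

Subtracting the polar parts from $u_\gamma$ leaves a polynomial in $e^{-\gamma}$ without constant term. Hence $V=T+\sum g_Hd_H^{-2}$ with $T\in\cE$. Let $S$ be the set of those $\beta$ that are longest on their ray among the terms $e^{-\beta}$ of $T$.

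By \eqref{slice} and Lemma \ref{one:lem}, $\cA$ is fixed by the reflection in each nonintegral $H$ and by the translation by $2\pi i\beta^\vee$ for each $\beta\in S$. By Lemma \ref{sym:lem}, so is $V$. The translation invariance of $T$ leaves only $e^{-\beta}$ and $e^{-\beta/2}$ on the ray of $\beta$. We have thus obtained \eqref{form}, condition (ii), and the second half of (i).

\subsection{The locus equations}
Let $H$ be integral and $m=m_H$. Near a generic point of $H$, take orthonormal coordinates $z=d_H$ and $y$, and write $V=m(m+1)z^{-2}+\sum_{i\geq0}V^{(i)}(y)z^i$. If $U_r$ has a pole of order at most $m$ on $H$, then $LU_r$ has one of order at most $m+1$. Since $U_{r+1}$ is meromorphic, \eqref{transport} shows that its pole has order at most $m$.

Hence $e^\xi\sum U_r=\sum_{j\geq0}c_jz^{j-m}$. Each $c_j$ is the restriction of $e^\xi$ to $H$ times a formal series of terms of decreasing degree in $\xi$. The eigenvalue equation reads
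\begin{equation}\label{frob}
j(j-2m-1)c_j=\bigl(\ip{\xi}{\xi}-\Delta_y\bigr)c_{j-2}+\sum_{i\geq0}V^{(i)}c_{j-2-i}.
\end{equation}
Here $c_0\neq0$, since otherwise the series would vanish on $H$, contrary to $U_0=1$. In top degree, $\ip{\xi}{\xi}-\Delta_y$ acts as $\xi_z^2$. Note that $j(j-2m-1)<0$ for $0<j\leq2m$. So for $l\leq m$ we have $c_{2l}=A_l\xi_z^{2l}c_0$ up to lower degree, where $A_l$ has sign $(-1)^l$.

Suppose that the least odd $i$ with $V^{(i)}\neq0$ satisfies $i\leq2m-1$. Then $c_j=0$ for odd $j<i+2$. For $j=i+2+2l\leq2m+1$, the right side of \eqref{frob} is $(B_{l-1}+A_l)\xi_z^{2l}V^{(i)}c_0$ up to lower degree, where
\[
B_{-1}=0,\qquad B_l=\frac{B_{l-1}+A_l}{j(j-2m-1)}\quad(j<2m+1).
\]
Inductively $B_l$ has sign $(-1)^{l+1}$, so $B_{l-1}+A_l\neq0$. At $j=2m+1$ the left side of \eqref{frob} is zero, a contradiction. This proves (iii).

\subsection{The angles between the Toda exponents}\label{angle:sec}
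Suppose that two elements of $S$ make an acute angle. By Lemma \ref{res:lem}, we may assume that all exponents of $V$ lie in the plane that they span. For generic $\eta\in\R^n$, give $e^{-\nu}$ the weight $\ip{\nu}{\eta}$, and expand $V$ and the $U_r$ in decreasing weight. The polar parts of $V$ contribute only negative weights. Let $e^{-\beta}$ be the term of $V$ of highest weight, and let $e^{-\gamma}$ be the highest term with $\gamma\notin\R\beta$.

We can choose $\eta$ so that $\beta$ has positive weight and $\ip{\beta}{\gamma}>0$. Indeed, let $\beta_0$ be a longest element of $S$. If it makes an acute angle with another element, take $\eta$ close to $\beta_0$. Otherwise, since $S$ lies in an open half-plane, the remaining elements lie on one side of $\R\beta_0$ and make acute angles with one another. There are at least two of them, and we take $\eta$ close to the normal of $\beta_0$ on that side.

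Write $\log\sum U_r=\sum_{r\geq1}Y_r$, with $Y_r$ of degree $-r$ in $\xi$. Then
\[
2\ip{\xi}{\nabla Y_1}=V,\qquad 2\ip{\xi}{\nabla Y_{r+1}}=-\Delta Y_r-\sum_{i+j=r}\ip{\nabla Y_i}{\nabla Y_j}.
\]
By induction, each nonzero exponent of $Y_r$ is a sum of at most $\lceil r/2\rceil$ exponents of $V$. Comparing weights shows that $l\beta$ is a sum of at most $l$ such exponents only in the obvious way. The same holds for $l\beta+\gamma$ as a sum of at most $l+1$ of them.

Put $X=e^{-\beta}$. Let $F=\sum_{l\geq1}F_lX^l$ and $f=\sum_{l\geq0}f_lX^l$, where $F_l$ is the coefficient of $X^l$ in $Y_{2l-1}$ and $f_l$ is that of $X^le^{-\gamma}$ in $Y_{2l+1}$. The Laplacian and the $Y_r$ of even index do not contribute to these coefficients. So
\[
\ip{\xi+\nabla F}{\xi+\nabla F}=\ip{\xi}{\xi}+v_\beta X,\qquad 2\ip{\xi+\nabla F}{\nabla(e^{-\gamma}f)}=v_\gamma e^{-\gamma},
\]
where $v_\beta,v_\gamma\neq0$ are the coefficients in the present expansion. Solving the first equation, we reduce the second to
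\[
p\Bigl(X\frac{df}{dX}+cf\Bigr)+\kappa f=\mathrm{const}\neq0,
\]
where
\[
p=\Bigl(1+\frac{v_\beta|\beta|^2X}{\ip{\xi}{\beta}^2}\Bigr)^{1/2},\qquad c=\frac{\ip{\gamma}{\beta}}{|\beta|^2}>0,\qquad \kappa=\frac{\ip{\xi}{\gamma}}{\ip{\xi}{\beta}}-c .
\]
Put $t=(p-1)/(p+1)$. Then $X$ is proportional to $t/(1-t)^2$, and $dX/X=p\,dt/t$. The equation becomes
\begin{equation}\label{exact}
d\bigl(t^{c+\kappa}(1-t)^{-2c}f\bigr)=\mathrm{const}\cdot t^{c+\kappa-1}(1-t)^{-2c}\,dt .
\end{equation}
By Lemma \ref{rat:lem}, all $f_l$ lie in $\C[\xi]_Z$. Choose an integer $l\geq 1$ with $(l\beta+\gamma)^\perp\notin Z$, and a generic $\xi$ on this hyperplane. Then $c+\kappa=-l$. The left side of \eqref{exact} has no residue at $t=0$. The right side has a residue proportional to $2c(2c+1)\cdots(2c+l-1)\neq0$. This contradiction completes the proof of (i), and hence of the necessity in Theorem \ref{main:thm}.

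\section{Proof of Proposition \ref{pieri:prp}}\label{pieri:sec}
For $\lambda\in P_0$ we have $e^\lambda\phi^0_\xi=\phi^0_{\xi+\lambda}$, so we may assume that $\lambda\in P_R$. We replace $Q$ by $\frac12Q$, which affects neither $\phi^0_\xi$ nor the statement. Write $\mu\leq\nu$ if $\nu-\mu\in\R_{\geq0}R^+$.

\subsection{Finiteness}
We use the Jacobi polynomials of the root system $\tilde R=R\cup(\frac12R\cap P_R)$, see \cite[Part I, Chs.~1--2]{HS}. Let $k$ be a positive $W$-invariant function on $\tilde R$, and put $\rho_k=\frac12\sum_{\tilde R^+}k_\alpha\alpha$ and $\delta_k=\prod_{\tilde R^+}(e^{\alpha/2}-e^{-\alpha/2})^{k_\alpha}$. The space $\C[P_R]^W$ has a basis $p_\mu=e^\mu+(\text{lower terms})$, with $\mu$ dominant. This basis is orthogonal for the weight $|\delta_k|^2$ on the compact torus. Moreover, $\delta_kp_\mu$ is an eigenfunction, with eigenvalue $|\mu+\rho_k|^2$, of
\[
\Delta-\sum_{\alpha\in\tilde R^+}k_\alpha(k_\alpha+2k_{2\alpha}-1)|\alpha|^2q(\alpha).
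\]
For generic $k$, no denominator in \eqref{HC} vanishes at a point of $\rho_k+P_R$. Then $\delta_kp_\mu=\phi^{\mathrm{HO}}_{\mu+\rho_k}$.

Let $m_\lambda=\sum_{\mu\in W\lambda}e^\mu$, and let $w_0$ be the longest element of $W$. By triangularity and orthogonality, $m_\lambda p_\mu$ involves only those $p_{\mu+\nu}$ with $w_0\lambda\leq\nu\leq\lambda$. The expansion coefficients of $m_\lambda\phi^{\mathrm{HO}}_\xi$ are polynomial in the couplings and rational in the projection of $\xi$ to $\C R$. By Zariski density, they vanish identically unless $\nu\in P_R$ and $w_0\lambda\leq\nu\leq\lambda$. This holds for all potentials \eqref{VHO}.

Now translate $x$ by $c\rho$ as in Proposition \ref{root:prp}. Since $\rho$ is dominant with stabilizer $W_0$, we have $e^{-c\ip{\lambda}{\rho}}m_\lambda(x+c\rho)\to\Theta_\lambda$. The expansion coefficients are polynomials in the coefficients of the potential and of the multiplier, so they converge too. Hence $\Theta_\lambda\phi^0_\xi$ is finite. Its set of shifts $\Sigma_\lambda\subset P_R$ contains $\lambda$, and $\nu\leq\lambda$ for all $\nu\in\Sigma_\lambda$. In particular $L_0$ is bispectral. It remains to show that $\Sigma_\lambda$ is $W$-stable.

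\subsection{Weyl symmetry of the shifts}
Let $\alpha$ be a simple root of $R$, so that $\alpha\in R_0\cup S$. Put $\gamma=\alpha/2$, and let $u$ be the part of $V_0$ along $\gamma$. As $\alpha$ is simple, the coefficients $a_{j\gamma}$ of $\phi^0_\xi$ are those of the one-variable series for $u$.

For a positive integer $j$, the only denominator in \eqref{HC} that vanishes identically on the hyperplane $\ip{\xi}{\gamma^\vee}=j$ is the one with $\nu=j\gamma$. So $\phi^0_\xi$ has at most a simple pole there. The residue is an eigenfunction starting with the exponent $\xi-j\gamma=s_\alpha\xi$. It therefore equals $r_j\phi^0_{s_\alpha\xi}$, where the constant $r_j$ is the residue of $a_{j\gamma}$.

We claim that $r_j\neq0$ for infinitely many $j$. Otherwise the one-variable series has the form $e^{kz}\bigl(1+\sum_if_i(z)/(k-k_i)\bigr)$, with finitely many $k_i$. The coefficients $\sum_ik_i^{r-1}f_i$ of its expansion at large $k$ are rational in $e^{-\gamma}$, by Lemmas \ref{rat:lem} and \ref{res:lem}. Hence so are the $f_i$. For generic $k$, the equation $\psi''=(u+k^2)\psi$ then has a nonzero solution equal to $e^{kz}$ times a rational function of $e^{-\gamma}$. This is impossible for $\alpha\in R_0$, where $u$ has a nonintegral pole. It is impossible for $\alpha\in S$ as well, since $u$ is then unbounded as $z\to-\infty$ while $\psi''/\psi$ is bounded.

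Write $b_\nu=b_{\lambda,\nu}$. Choose $j$ large with $r_j\neq0$. We may assume that each nonzero function $b_\nu(\xi)$ and $b_\nu(s_\alpha\xi)$ is generically finite and nonzero on $\ip{\xi}{\gamma^\vee}=j$. Take the residue of the difference equation on this hyperplane, and compare it with the equation at $s_\alpha\xi$. This gives
\[
r_j\,b_{s_\alpha\nu}(s_\alpha\xi)=r_{j+\ip{\nu}{\gamma^\vee}}\,b_\nu(\xi).
\]
So $s_\alpha\nu\in\Sigma_\lambda$ implies $\nu\in\Sigma_\lambda$. Thus $\Sigma_\lambda$ is $W$-stable. As all its elements are $\leq\lambda$, it lies in $\operatorname{conv}(W\lambda)$, which proves the proposition.

\section{Proof of Theorem \ref{darboux:thm}}\label{darboux:sec}
Put
\[
\cM_0=\bigoplus_{\nu\in P}\F\,\phi^0_{\xi+\nu},\qquad A=\F\otimes\cA_0 .
\]
By Proposition \ref{pieri:prp}, $\cM_0$ is a torsion-free $A$-module. It is stable under $L_0$ and under the shifts of $\xi$ by $P$. Since $\Delta\cA_0\subset\cA_0$, it is also stable under the vector fields $\ip{\nabla\Theta}{\nabla}=\frac12([L_0,\Theta]-\Delta\Theta)$ with $\Theta\in\cA_0$. We shall find $\tau\in\cA_0$ such that $L$ acts locally finitely on $\F[L]\tau\cM_0$.

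\subsection{The module $\cM_0$ is finitely generated}
Let $\omega_i$ be the fundamental weights of $R$. Suppose that $\nu=w\sum n_l\omega_l$ with $w\in W$, all $n_l\geq0$, and some $n_i\geq2$. Put $\mu=\nu-w\omega_i$, so that $|\mu|<|\nu|$. The product $\Theta_{\omega_i}\phi^0_{\xi+\mu}$ contains $\phi^0_{\xi+\nu}$ with a nonzero coefficient.

Its other terms are $\phi^0_{\xi+\mu+\kappa}$ with $\kappa\in\operatorname{conv}(W\omega_i)$ and $\kappa\neq w\omega_i$. For these, $|\kappa|\leq|\omega_i|$ and
\[
\ip{\mu}{w\omega_i-\kappa}\geq\ip{w\omega_i}{w\omega_i-\kappa}>0,
\]
so $|\mu+\kappa|<|\nu|$. Shifts by $P_0$ are produced by the units $e^\lambda\in A$. By induction on $|\nu|$, the finitely many $\phi^0_{\xi+\nu}$ with all $n_l\leq1$ generate $\cM_0$.

\subsection{Behavior at infinity}
For $\eta\in\R^n$ and $0\neq f\in\C[P]$, let $h_\eta(f)$ be the maximum of $\ip{\lambda}{\eta}$ over the exponents of $f$. This extends additively to quotients, and $h_\eta(V_1)\leq0$ for all $\eta$. The boundary divisors of the toric variety $\operatorname{Spec}\C[P\cap C]$ correspond to the valuations $-h_{-\beta}$, $\beta\in S$.

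The integral hyperplanes map onto finitely many hypertori $1-ce^\gamma=0$ in $\operatorname{Spec}\C[P]$. Let $\tau_1$ be the product of these binomials and of all their $W_0$-images. Choose $\mu\in\mathbb QS$ with $h_{-\beta}(e^\mu\tau_1)=0$ for all $\beta\in S$. It is unique, and hence $W_0$-fixed. Put $\tau=(e^\mu\tau_1)^N$, with $N>\max m_H$ and $N\mu\in P$. Then $\tau$ and $\tau V_1$ lie in $\cA_0$, and the only divisors on which $\tau$ vanishes are the integral hypertori.

Let $\eta$ be generic and let $\eta^+$ be its dominant $W$-conjugate. For $f=\sum c_\nu\phi^0_{\xi+\nu}\in\cM_0$, put $\deg_\eta f=\max\{\ip{\nu}{\eta}\mid c_\nu\neq0\}$. Proposition \ref{pieri:prp} gives
\[
\deg_\eta(\Theta f)=\deg_\eta f+h_{\eta^+}(\Theta)\qquad(0\neq\Theta\in\cA_0).
\]
So $\deg_\eta$ extends to $\cM_0[\tau^{-1}]$. For $f\in\cM_0$ we have
\[
L(\tau^{-j}f)=\frac{L_0f}{\tau^j}-j\,\frac{L_0(\tau f)-\tau L_0f}{\tau^{j+1}}+j(j+1)\frac{\ip{\nabla\tau}{\nabla\tau}f}{\tau^{j+2}}-\frac{(\tau V_1)f}{\tau^{j+1}} .
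\]
Therefore $L$ preserves $\cM_0[\tau^{-1}]$ and does not increase $\deg_\eta$.

\subsection{Behavior at the integral poles}
Let $H$ be integral, and put $m=m_H$ and $z=d_H$. Near a generic point of $H$, consider the germs $z^{-m}g$, where $g$ is holomorphic and has no terms $z,z^3,\dots,z^{2m-1}$. This space is $L$-stable. Indeed, $\partial_z^2-m(m+1)z^{-2}$ maps $z^{j-m}$ to $j(j-2m-1)z^{j-m-2}$, and by (iii) the rest of $V$ has no odd terms below $z^{2m+1}$. The space contains all holomorphic multiples of $\tau$. Hence, for every $j$, the $W_0$-invariant operator $\tau L^j\tau$ maps holomorphic germs to holomorphic germs. Its coefficients are thus regular along $H$.

A generic point of the hypertorus of $H$ has trivial stabilizer in $W_0$. Otherwise $H$ would have an equation $\ip{\alpha}{x}=c$, with $\alpha\in R_0$ and $c\ip{P}{\alpha^\vee}\subset2\pi i\Z$. Since $\ip{P}{\alpha^\vee}=\Z$, it would then be nonintegral by Proposition \ref{root:prp}(a).

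So suitable elements $\Theta_1,\dots,\Theta_n\in\cA_0$ are local coordinates there. Let $\mathfrak p\subset A$ be the height-one prime defined by $H$. Then $\tau L^j\tau$ is a polynomial in the vector fields $\ip{\nabla\Theta_i}{\nabla}$, with coefficients in $A_{\mathfrak p}$. Consequently
\begin{equation}\label{local}
\tau L^j(\tau f)\in(\cM_0)_{\mathfrak p}\qquad(f\in\cM_0,\ j\geq0).
\end{equation}
The other height-one primes do not contain $\tau$. For them \eqref{local} holds because $L$ preserves $\cM_0[\tau^{-1}]$.

\subsection{Conclusion}
Since $A$ is normal and Noetherian, the intersection $\widetilde\cM$ of the $(\cM_0)_{\mathfrak p}$ over all height-one primes is the double dual of $\cM_0$. It is finitely generated, so the annihilator of $\widetilde\cM/\cM_0$ is a nonzero ideal of $\F\otimes\cA_0$. This ideal is stable under the shifts of $\xi$ by $P$, whose fixed field in $\F$ is $\C$. It is therefore spanned over $\F$ by its intersection with $\cA_0$, and it contains a nonzero $d\in\cA_0$. Put $\theta=d\tau$ and $\cM=\F[L]\tau\cM_0$. By \eqref{local},
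\[
\theta\cM\subset\cM_0 .
\]

Fix $f\in\cM_0$. For each generic $\eta$, the degrees $\deg_\eta\theta L^j(\tau f)$ are bounded independently of $j$. Apply this to finitely many $\eta$ that span $\R^n$ positively. Only finitely many $\phi^0_{\xi+\nu}$ then occur in the elements $\theta L^j(\tau f)$. So $\tau f$ is annihilated by a nonzero element of $\F[L]$.

Thus every element of $\cM$ is a finite combination of the $\phi_{\xi+\nu}$ with $\nu\in P$. The space $\cM$ is nonzero and $L$-stable, and the eigenvalues are distinct, so it contains one of these series. It is stable under shifts, so it contains $\phi_\xi$. Hence $\theta\phi_\xi\in\cM_0$, which is the Darboux formula.

Finally, for $\Theta\in\cA_0$ we have $\theta^2\Theta\phi_\xi\in\tau\cM_0\subset\cM$, and this element is finite. So $\theta^2\cA_0\subset\cA(V)$. The quotients of elements of $\theta^2\cA_0$ include all of $\cA_0$, so $\theta^2\cA_0$ contains $n$ functions with nonzero Jacobian. This completes the proofs of Theorems \ref{darboux:thm} and \ref{main:thm}.

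\end{document}
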